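\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\SP}{\mathrm{SP}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\SM}{SMap}
\newcommand{\heading}[1]{\vspace{1ex}\par\noindent{\bf\boldmath #1}}

\title{Computing all maps into a sphere by symmetric products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ and $Y$ be finite simplicial complexes such that $Y$ is
$(d-1)$-connected and $\dim X\le 2d-2$, where $d\ge2$. \v{C}adek, Kr\v{c}\'al,
Matou\v{s}ek, Sergeraert, Vok\v{r}\'{\i}nek, and Wagner proved that the Abelian
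group $[X,Y]$ of homotopy classes of maps is computable, and so is the class of
a given simplicial map.

We give a short proof of their theorem. We embed $Y$ in a finite
\emph{symmetric product}, maps into which are classified by linear algebra. The
mapping cone is finite and more highly connected than $Y$, so one exact sequence
reduces the problem to easier instances of itself. Postnikov systems, effective
homology, and algorithms for homotopy groups are not needed. The only
subroutines are the Smith normal form and exhaustive search.
\end{abstract}

\section{Introduction}

If two maps between finite complexes are homotopic, then a computer that tries
all candidates will eventually find a homotopy. It is much harder to learn that
no homotopy exists, or that a list of maps accounts for all homotopy classes.
In general this is impossible, since the word problem for fundamental groups is
unsolvable. Here we explain in a simple way why it is possible in the
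\emph{stable range}.

\heading{The problem.}
Let $[X,Y]$ be the set of homotopy classes of continuous maps $X\to Y$. If $Y$
is $(d-1)$-connected, for instance $Y=S^d$, and $\dim X\le 2d-2$, then this set
is an Abelian group in a canonical way (see Section~\ref{s:group}). The
following is the main result of \v{C}adek et al.~\cite[Theorem~1.1]{CKMSVW}.

\begin{theorem}\label{t:main}
Let $d\ge2$. From finite simplicial complexes or finite simplicial sets $X$ and
$Y$, with $Y$ being $(d-1)$-connected and $\dim X\le 2d-2$, one can compute a
decomposition of the group $[X,Y]$ into a direct product of cyclic groups. One
can also compute the coordinates of $[f]$ in this decomposition for any given
simplicial map $f\colon X\to Y$, and hence decide whether two such maps are
homotopic.
\end{theorem}

\heading{Early results.}
Brown \cite{Brown} showed that the homotopy groups of simply connected finite
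complexes are computable. Other methods for that problem use nilpotent quotients
of Kan's free simplicial groups (Curtis \cite{Curtis}), a five lemma for
calculable groups (Sch\"on \cite{Schoen}), effective homology (Rubio and
Sergeraert \cite{RS}), or finite models of loop spaces combined with unbounded
search (Simpson \cite{Simpson}). More recently, Barton and Campion proved
constructively that the homotopy groups of spheres are finitely presented;
see~\cite{BLMM}.

\heading{Previous proofs.}
The proof of Theorem~\ref{t:main} in \cite{CKMSVW} has three substantial parts.
First, a Postnikov system of $Y$ is computed by the algorithm of the separate
paper \cite{polypost}, which rests on effective homology. Second, an addition is
constructed on each Postnikov stage by means of the Eilenberg--Zilber reduction.
Third, the stages are climbed by exact sequences, with a further recursion that
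produces nullhomotopies.

\v{C}adek, Kr\v{c}\'al, and Vok\v{r}\'{\i}nek \cite{CKV} and
Vok\v{r}\'{\i}nek \cite{Vok} generalized and streamlined this argument. The
simplest versions we know, in \cite[Section~4]{Vok} and in the work of
Filakovsk\'y and Vok\v{r}\'{\i}nek \cite{FV}, avoid the second part by taking
the addition from a suspension. They still need the computed Postnikov system
and algorithms for lifting homotopies through it.

\heading{The new proof.}
We prove Theorem~\ref{t:main} with no Postnikov system, and with no algorithm
for homotopies other than trying all of them. The results that we quote are
classical theorems of homotopy theory, all stated in Section~\ref{s:facts}, and
none of them concerns computation. In particular, Brown's theorem is not
assumed; its stable case comes out when $X$ is a sphere.

The individual ingredients are known. Iterating the cofibre of the Hurewicz map
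is the Adams resolution for integral homology \cite[Part~III]{Adams}. Symmetric
products model that map by the work of Dold and Thom \cite{DT}.
Lemma~\ref{l:five} is a variant of the lemmas on exact sequences in
\cite{Schoen} and \cite[Section~3]{CKMSVW}. Approximation by finite complexes
and exhaustive search both occur in \cite{Simpson}, the former also in
\cite{Brown,BLMM} and the latter in a side remark of \cite{CKMSVW}. Our
contribution is to combine them into a recursion whose instances are all
\emph{finite} simplicial sets, so that the homology of an infinite space never
has to be computed.

\heading{Running time.}
Theorem~\ref{t:main} asserts no time bound, and we prove none. The later result
that polynomial time suffices for fixed $d$ \cite{polypost} does not follow from
our argument.

\section{An outline of the proof}\label{s:outline}

Two simplicial groups are generated by a simplicial set $Y$: the free group $FY$
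and the free Abelian group $\Z Y$. In the stable range we have
$[X,Y]\cong[X,FY]$. This lets us store homotopy classes, add them, and confirm
true equations between them, but it provides neither generators nor a complete
set of relations. For $[X,\Z Y]$, both are obtained by solving linear equations.

The inclusion $Y\subseteq\Z Y$ is the Hurewicz map, so its mapping cone is
$(d+1)$-connected. This suggests a recursion, except that $\Z Y$ is infinite.
However, for a suitable $m$ the finite part $Z\subseteq\Z Y$ consisting of sums
of $m$ simplices serves just as well. If $Q$ is the mapping cone of
$Y\subseteq Z$, we get an exact sequence
\[
[\Sigma X,Z]\to[\Sigma X,Q]\to[X,Y]\to[X,Z]\to[X,Q].
\]
The terms with $Z$ are known by linear algebra. The terms with $Q$ are known by
recursion, since the connectivity of the target has grown by two and the
dimension of the source by at most one. The middle term is then found by a
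search, which halts by exactness.

\section{Computing with Abelian groups}\label{s:abelian}

We call an Abelian group $A$ \emph{enumerable} if its elements are represented,
not necessarily uniquely, by the strings of a decidable set, and we have
algorithms that add and negate on representatives and that list all
representatives of $0$. The list may be infinite, so no equality test is
assumed. A homomorphism is \emph{computable} if we have an algorithm evaluating
it on representatives. A \emph{presentation} of $A$ consists of representatives
of generators $a_1,\dots,a_k$ and a finite generating set of the lattice
$\{x\in\Z^k:\sum x_ia_i=0\}$ of their relations.

\begin{lemma}[Search]\label{l:search}
Let $f\colon A\to B$ be a computable homomorphism of enumerable groups. Given
$b\in\im f$, we can find $a\in A$ with $f(a)=b$.
\end{lemma}

\begin{proof}
Run through all pairs of a representative $\alpha$ for $A$ and a representative
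$\zeta$ of $0\in B$, until the string computed for $f(\alpha)-b$ equals $\zeta$.
\end{proof}

Taking $A=\Z^k$, we can write an element as an integer combination of given
elements whenever this is possible. Also, a computable isomorphism has a
computable inverse, and so it carries presentations in both directions.

\begin{lemma}[Exact sequence]\label{l:five}
Let
$A_1\xrightarrow{f_1}A_2\xrightarrow{f_2}A_3\xrightarrow{f_3}A_4
\xrightarrow{f_4}A_5$
be an exact sequence of enumerable groups and computable homomorphisms. From
presentations of $A_1,A_2,A_4,A_5$ we can compute a presentation of $A_3$.
\end{lemma}

\begin{proof}
Find integer matrices for $f_1$ and $f_4$ by search. The Smith normal form then
gives presentations of $A_2/\im f_1$ and of $\ker f_4$. Applying $f_2$ to the
first, we obtain generators $b_1,\dots,b_k$ of $\ker f_3$ and a finite set
$U\subset\Z^k$ generating their relations. Searching for preimages of the
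generators in the second, we obtain $c_1,\dots,c_l\in A_3$ such that the
$f_3(c_j)$ generate $\im f_3$, and a finite set $V\subset\Z^l$ generating the
relations among the $f_3(c_j)$. The $b_i$ and $c_j$ together generate $A_3$.

For $v\in V$ we have $\sum v_jc_j\in\ker f_3$, so a search finds $w(v)\in\Z^k$
with $\sum w(v)_ib_i+\sum v_jc_j=0$. The relations $(w(v),v)$ for $v\in V$ and
$(u,0)$ for $u\in U$ generate all relations. Indeed, if $(x,y)$ is a relation,
then applying $f_3$ shows that $y$ is an integer combination of $V$. Subtracting
the same combination of the $(w(v),v)$ leaves a relation $(x',0)$, and $x'$ is
an integer combination of $U$.
\end{proof}

\section{Topological preliminaries}\label{s:prelim}

\subsection{Simplicial sets and classical theorems}\label{s:facts}

Spaces, maps, and homotopies are now pointed, unless we say otherwise.
Homotopical notions for simplicial sets, including $[X,Y]$, refer to geometric
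realizations. The set of simplicial maps $X\to Y$ is $\SM(X,Y)$. The cone is
$CX=\Delta^1\wedge X$, with $\Delta^1$ based at $0$, and the suspension is
$\Sigma X=CX/X=S^1\wedge X$. A simplicial set is \emph{finite} if it has
finitely many nondegenerate simplices. Products, quotients, and pushouts of
finite simplicial sets are finite and can be computed one dimension at a time.

Let $(FY)_q$ and $(\Z Y)_q$ be the free group and the free Abelian group on the
set $Y_q$ of $q$-simplices, with the basepoint set equal to the neutral element.
These form simplicial groups $FY$ and $\Z Y$ containing $Y$. Their simplices are
stored as reduced words and as integer vectors, respectively.

A map of connected spaces is \emph{$c$-connected} if it is bijective on $\pi_i$
for $i<c$ and surjective on $\pi_c$. We call $(X,Y)$ \emph{stable} if, for some
$d\ge2$, we have $\dim X\le2d-2$ and $Y$ is $(d-1)$-connected. We use the
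following facts; see \cite{Hatcher,Whitehead,GJ} unless another source is given.

\begin{enumerate}
\item[(T1)] (Whitehead) A $c$-connected map $A\to B$ induces a bijection
$[X,A]\to[X,B]$ if $\dim X<c$, and its mapping cone is $c$-connected.

\item[(T2)] (Hurewicz) We have $\pi_i(\Z Y)\cong\tilde H_i(Y)$, and the
inclusion $Y\to\Z Y$ induces the Hurewicz homomorphism. If $Y$ is
$(d-1)$-connected, $d\ge2$, this inclusion is $(d+1)$-connected.

\item[(T3)] (Freudenthal) If $(X,Y)$ is stable, then suspension
$[X,Y]\to[\Sigma X,\Sigma Y]$ is bijective. Hence so is the map from $[X,Y]$ to
$\{X,Y\}:=\varinjlim_k[\Sigma^kX,\Sigma^kY]$.

\item[(T4)] (The cofibre sequence \cite[Part~III, \S3]{Adams}) Let $X$ and
$Y\subseteq Z$ be finite, and let $Q=Z\cup_YCY$. The maps
$Y\to Z\to Q\to Q/Z=\Sigma Y$ induce an exact sequence
\[
\{\Sigma X,Z\}\to\{\Sigma X,Q\}\to\{\Sigma X,\Sigma Y\}=\{X,Y\}
\to\{X,Z\}\to\{X,Q\}.
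\]

\item[(T5)] (Moore) A simplicial group $G$ is a Kan complex. Thus every class in
$[X,G]$ contains a simplicial map, and a simplicial map $X\to G$ is
nullhomotopic exactly if it extends simplicially to $CX$.

\item[(T6)] (Milnor \cite{Milnor}) Up to weak equivalence, the inclusion
$\eta\colon Y\to FY$ is the canonical map $Y\to\Omega\Sigma Y$.

\item[(T7)] If a map of bisimplicial sets is $c$-connected in each level, then
its diagonal is $c$-connected. (See \cite[Lemma~2.4]{ERW}; the realization used
there is weakly equivalent to the diagonal.)
\end{enumerate}

\subsection{Symmetric products}\label{s:sp}

Let $\SP^mY\subseteq\Z Y$ consist of the sums $y_1+\dots+y_m$ of simplices of
$Y$ of equal dimension. Since the basepoint is $0$, we have
$Y=\SP^1Y\subseteq\SP^2Y\subseteq\cdots$; the union is $\SP^\infty Y$. The
simplicial set $\SP^mY$ is the quotient of $Y^m$ by the permutations of
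coordinates. For finite $Y$ it is therefore finite, and its realization is the
corresponding quotient of $|Y|^m$.

Estimates like the next one are well known (see \cite[Theorem~5.1]{Kallel} for a
sharper one). We need only double suspensions, for which the proof is short.

\begin{lemma}\label{l:sp}
If $Y=\Sigma^2W$ with $W$ finite, and $m\ge1$, then the inclusion
$\SP^mY\to\Z Y$ is $2m$-connected.
\end{lemma}

\begin{proof}
Let $S^2=S^1\wedge S^1$, and identify its realization with
$\mathbb{C}\cup\{\infty\}$, based at $\infty$. An unordered $j$-tuple of points
corresponds to the polynomial, of degree at most $j$ and determined up to a
scalar, whose roots are the finite points of the tuple. This identifies the
sequence $\SP^1S^2\subset\SP^2S^2\subset\cdots$ with
$\CP^1\subset\CP^2\subset\cdots$. So $\SP^\infty S^2$ is a $K(\Z,2)$ whose
$\pi_2$ is generated by the inclusion of $S^2$. The same holds for $\Z S^2$ by
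(T2), and hence $\SP^\infty S^2\to\Z S^2$ is a weak equivalence.

Suppose first that $W$ is discrete, so that $Y$ is a wedge of $r$ copies of
$S^2$. The inclusion factors as
\[
\SP^mY=\bigcup_{j_1+\dots+j_r\le m}\SP^{j_1}S^2\times\dots\times\SP^{j_r}S^2
\ \subseteq\ (\SP^\infty S^2)^r\ \subseteq\ (\Z S^2)^r=\Z Y .
\]
The first inclusion is that of the $2m$-skeleton of $(\CP^\infty)^r$ with its
usual cells, so it is $2m$-connected. The second is a weak equivalence.

For general $W$, regard each $W_q$ as a discrete simplicial set. The inclusions
$\SP^m(S^2\wedge W_q)\to\Z(S^2\wedge W_q)$, $q\ge0$, are $2m$-connected. They
form a map of bisimplicial sets with diagonal $\SP^mY\to\Z Y$, and (T7) applies.
\end{proof}

\section{Representing the group $[X,Y]$}\label{s:group}

Let $X,Y$ be finite and let $(X,Y)$ be stable. By (T3) and (T6), the map
\begin{equation}\label{e:eta}
\eta_*\colon[X,Y]\to[X,FY]
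\end{equation}
is a bijection. Thus multiplication in $FY$ makes $[X,Y]$ a group.

In \cite{CKMSVW} the group operation comes from another $H$-space, a Postnikov
stage of $Y$. A standard argument shows that this makes no difference. Let
$\varphi\colon Y\to P$ be any map to an $H$-space that induces a bijection
$[X,Y]\to[X,P]$. The inclusion $Y\vee Y\to Y\times Y$ is $(2d-1)$-connected, so
for $f,g\colon X\to Y$ the map $(f,g)$ is homotopic to some
$h\colon X\to Y\vee Y$. The product of $\varphi f$ and $\varphi g$ is then
homotopic to $\varphi\nabla h$, where $\nabla\colon Y\vee Y\to Y$ is the folding
map. So $[f]+[g]=[\nabla h]$. This does not depend on $P$, and exchanging the
two copies of $Y$ shows that it is commutative.

\begin{lemma}\label{l:maps}
Let $X,Y$ be finite and let $(X,Y)$ be stable.
\begin{enumerate}
\item[\rm(a)] The groups $[X,FY]$ and $[X,\Z Y]$ are enumerable, with simplicial
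maps as representatives.
\item[\rm(b)] We can compute a presentation of $[X,\Z Y]$.
\item[\rm(c)] There is a computable isomorphism
$E\colon[X,FY]\to[\Sigma X,F\Sigma Y]$ that corresponds to suspension under
\eqref{e:eta}.
\end{enumerate}
All the algorithms are uniform in $X$ and $Y$.
\end{lemma}

\begin{proof}
Let $G$ be $FY$ or $\Z Y$. By (T5), $[X,G]$ is the quotient of the group
$\SM(X,G)$ by the image of the restriction homomorphism
\[
\rho\colon\SM(CX,G)\to\SM(X,G).
\]
A simplicial map from $X$ or $CX$ to $G$ is a finite table of values on the
nondegenerate simplices, subject to finitely many equations saying that faces
and the basepoint are preserved. We can check these equations, multiply and
invert tables entrywise, and list the image of $\rho$. This gives (a).

For $G=\Z Y$ the tables are integer vectors and the equations are homogeneous
and linear. So we can compute bases of the domain and codomain of $\rho$, and
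the matrix of $\rho$. This gives (b).

For (c), define a simplicial map $s\colon S^1\wedge FY\to F(S^1\wedge Y)$ by
\[
s(t\wedge y_1^{e_1}\cdots y_k^{e_k})
=(t\wedge y_1)^{e_1}\cdots(t\wedge y_k)^{e_k},
\]
and put $E[f]=[s\circ\Sigma f]$. This is computable, and it is a homomorphism
because $s$ is multiplicative for each fixed $t$. Since $s\circ\Sigma\eta=\eta$,
it corresponds to suspension, and so it is bijective by (T3).
\end{proof}

\section{The main algorithm}\label{s:main}

The statement suited to induction is the following.

\begin{theorem}\label{t:induct}
There is an algorithm that computes a presentation of $[X,FY]$ from
$(X,Y,n,d)$, where $X,Y$ are finite pointed simplicial sets, $d\ge2$,
$\dim X\le n\le2d-2$, and $Y$ is $(d-1)$-connected.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:main}]
If the input consists of simplicial complexes, pass to their barycentric
subdivisions, with vertices ordered by inclusion. These are simplicial sets, and
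a simplicial map $f$ of the complexes induces a map of these simplicial sets
that is homotopic to $f$.

Choose a vertex of $Y$ as the basepoint, and let $X_+$ be $X$ with a disjoint
basepoint. Unpointed maps and homotopies from $X$ are the same as pointed ones
from $X_+$, so the required group is $[X_+,FY]$. Compute a presentation by
Theorem~\ref{t:induct} with $n=2d-2$. The Smith normal form turns it into a
decomposition into cyclic groups with explicit generators. Given $f$, express
$[\eta f]$ in these generators by Lemma~\ref{l:search}. Two maps are homotopic
exactly if their coordinates agree modulo the orders of the generators.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:induct}]
We use recursion on $n-d$. If $n<d$, then the group is trivial by (T1) applied
to $Y\to *$, and we return the empty presentation. Let $n\ge d$.

\heading{Step 1: Suspend twice.}
By Lemma~\ref{l:maps}(c) we may replace $(X,Y,n,d)$ with
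$(\Sigma^2X,\Sigma^2Y,n+2,d+2)$, which leaves $n-d$ unchanged. From now on $Y$
is a double suspension and $4\le d\le n\le2d-4$.

\heading{Step 2: Build the symmetric product.}
Compute the finite simplicial sets
\[
Z=\SP^nY,\qquad Q=Z\cup_YCY.
\]
By Lemma~\ref{l:sp} the inclusion $Z\to\Z Y$ is $2n$-connected, and
$2n\ge d+2$. Hence $Y\to Z$ is $(d+1)$-connected by (T2). It follows that $Z$ is
$(d-1)$-connected and, by (T1), that $Q$ is $(d+1)$-connected.

Let $X'$ stand for either $X$ or $\Sigma X$. Since $\dim X'\le n+1\le2d-2$, both
$(X',Z)$ and $(X',Q)$ are stable.

\heading{Step 3: Compute the maps into $Z$.}
The inclusion $Z\to\Z Y$ extends to a homomorphism $FZ\to\Z Y$, which induces a
computable homomorphism $\theta$ in
\[
[X',Z]\xrightarrow{\ \eta_*\ }[X',FZ]\xrightarrow{\ \theta\ }[X',\Z Y].
\]
The composite is bijective by (T1), since $\dim X'<2n$, and $\eta_*$ is
bijective as well. So $\theta$ is an isomorphism, and Lemma~\ref{l:maps}(b)
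yields a presentation of $[X',FZ]$.

\heading{Step 4: Compute the maps into $Q$.}
The quadruple $(X',Q,n+1,d+2)$ is a valid input, and $(n+1)-(d+2)<n-d$. A
recursive call gives a presentation of $[X',FQ]$.

\heading{Step 5: Apply the exact sequence.}
Let $i\colon Y\to Z$ and $j\colon Z\to Q$ be the inclusions and
$p\colon Q\to\Sigma Y$ the quotient map. Applied to words letter by letter, they
induce computable homomorphisms $i_*,j_*,p_*$. Consider
\[
[\Sigma X,FZ]\xrightarrow{\ j_*\ }[\Sigma X,FQ]\xrightarrow{\ E^{-1}p_*\ }
[X,FY]\xrightarrow{\ i_*\ }[X,FZ]\xrightarrow{\ j_*\ }[X,FQ].
\]
All pairs involved are stable. Therefore \eqref{e:eta}, (T3), and
Lemma~\ref{l:maps}(c) identify this sequence with the one in (T4), and it is
exact. Its groups are enumerable by Lemma~\ref{l:maps}(a), and $E^{-1}$ is
computable by Lemma~\ref{l:search}. Steps 3 and 4 have supplied presentations of
the four outer groups, so Lemma~\ref{l:five} gives a presentation of $[X,FY]$.
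\end{proof}

\begin{remark}
As in \cite{CKMSVW}, the connectivity of $Y$ is a promise, and no certificate
for it is required. If the promise is false, a search might not halt. To avoid
this, first check that $\tilde H_i(Y)=0$ for $i<d$, and then work with
$\Sigma X_+$ and $\Sigma Y$. After a successful check $\Sigma Y$ is
$d$-connected, so the algorithm halts. By Lemma~\ref{l:maps}(c), its answer is
$[X,Y]$ whenever the promise holds.
\end{remark}

\end{document}
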